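\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\arcsech}{arcsech}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title{Semisimple Jordan Manifolds and their\\ Dispersionless KdV Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Jordan manifolds arise when associativity is replaced by the Jordan identity in the WDVV equations. They were introduced by Strachan, who treated cubic prepotentials and asked whether others exist. Here all Jordan manifolds are determined near a semisimple point. The prepotential is given by a closed formula in terms of a Frobenius manifold, and the Frobenius manifolds that occur are described by a Ribaucour transformation. Non-associative, non-cubic solutions exist precisely in dimensions $N\geq4$, and some have a positive definite metric. The hierarchy of conservation laws of the dispersionless Jordan KdV equation is extended from the cubic case to every semisimple Jordan manifold, and the systems with Riemann invariants are identified.
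\end{abstract}

\section{Introduction}

In \cite{St1} Strachan considered the systems of hydrodynamic type
\begin{equation}
u^i_t=c_{jk}^{~~i}\,u^ju^k_x\,,\qquad i=1,\ldots,N\,,
\label{kdv}
\end{equation}
which are the dispersionless limits of Svinolupov's Jordan KdV equations \cite{Sv}. The $c_{jk}^{~~i}$ are the structure constants of a Jordan algebra with a unity and an invariant inner product $\eta$. He obtained a recursion for an infinite series of conserved densities, and showed in \cite{St2} that this recursion is unobstructed exactly when the algebra is Jordan. For matrix algebras (\ref{kdv}) is the matrix Hopf equation of Ferapontov \cite{F}.

The constants $c_{ijk}$ are the third derivatives of a cubic function $F$. This led Strachan to define a \emph{Jordan manifold} by asking that the third derivatives of an arbitrary function $F$ define a Jordan algebra at each point. He left open whether there are non-cubic examples. Frobenius manifolds \cite{D}, and their products with cubic examples, satisfy the definition for trivial reasons, so the question is whether there is anything else.

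The associative semisimple case is Dubrovin's theory of canonical coordinates \cite{D}. Jordan algebras also govern Hessian metrics whose cubic form is parallel \cite{H,K}, but for a flat metric that condition just says that $F$ is cubic. No earlier answer to the question seems to be known.

In this paper the question is answered and the semisimple case is solved in full.

\begin{itemize}
\item Near a semisimple point every Jordan manifold is a warped product over a Frobenius manifold $B$, and its prepotential is given by formula (\ref{prepot}). The conditions on $B$ are that certain Lam\'e coefficients be affine functions of the flat coordinates, some of them with null gradient (Theorem~\ref{main}).

\item These conditions are solved. Near a generic point $B$ is a Ribaucour transform of an unconstrained Darboux--Egorov solution in $k$ variables, where $k$ is the number of one-dimensional summands of the algebra (Theorem~\ref{rib}).

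\item On every semisimple Jordan manifold the system (\ref{kdv}), whose coefficients now depend on $u$, belongs to an infinite commuting Hamiltonian hierarchy (Theorem~\ref{hier}). It has Riemann invariants exactly when all simple summands have rank at most two (Theorem~\ref{riem}).
\end{itemize}

The simplest new solution is four-dimensional:
\[
F=\tfrac12u_1^2u_4+\tfrac12u_1(u_2^2+u_3^2)+\frac{3(u_2^2+u_3^2)^2-6(u_2^2+u_3^2)-1}{24\,u_4}\,.
\]
The appendix shows that, without semisimplicity, a solution may contain an arbitrary function of two variables.

\section{Jordan manifolds}

All functions are holomorphic, and prepotentials are taken modulo quadratic terms.

\begin{definition}[\cite{St1}]
Let $F$ be a function on a connected open set $M\subset\C^N$, with third derivatives $c_{ijk}$. Assume that $\eta_{ij}=c_{1ij}$ is constant and non-degenerate. Write $\langle\,,\rangle$ for $\eta$, and define a multiplication of tangent vectors by $\langle X\circ Y,Z\rangle=c(X,Y,Z)$. Then $M$ is a \emph{Jordan manifold} if
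\[
(X^2\circ Y)\circ X=X^2\circ(Y\circ X)
\]
at every point.
\end{definition}

The unity is $e=\partial/\partial u^1$. Multiplication by $X$ is denoted $L_X$, and the flat connection of $\eta$ is denoted $\nabla$. A \emph{Frobenius manifold} will mean an associative Jordan manifold; no Euler field is required. The extra homogeneity condition proposed in \cite{St1} is discussed in Corollary~\ref{cor} and in the appendix.

A point is \emph{semisimple} if its tangent algebra $J$ is a sum of simple ideals,
\[
J=\bigoplus_{i\in I}J_i\,,\qquad A=\{a\in I:\dim J_a>1\}\,,\qquad k=|I|-|A|\,.
\]
Indices $a,b$ will run over $A$. The unities $e_i$ of the $J_i$ span the centre $\cZ$. Let $\chi_i$ be the trace of $J_i$, scaled so that $\chi_i(e_i)=1$ and extended by zero to the other summands. Any invariant inner product has the form
\begin{equation}
\langle x,y\rangle=\sum_iH_i^2\,\chi_i(x\circ y)\,,\qquad H_i^2=\langle e_i,e_i\rangle\neq0\,.
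\label{forms}
\end{equation}
The trace-free part $J_a^0$ of $J_a$ has dimension at least two. It carries the forms
\[
|y|^2=\chi_a(y^2)\,,\qquad C_a(y)=\chi_a(y^3)\,,
\]
and $C_a=0$ exactly when $J_a$ has rank two, that is, when it is one of the algebras called $D_N$ in \cite{St1}. These facts, and the Peirce calculus used later, are in \cite[Chapters III, IV, VIII]{FK}.

Semisimple Frobenius manifolds are described as follows \cite[Lecture 3]{D}. There are canonical coordinates $R^i$, with $e_i=\partial_i=\partial/\partial R^i$, in which the metric and cubic form are $\sum H_i^2(dR^i)^2$ and $\sum H_i^2(dR^i)^3$. The rotation coefficients $\gamma_{ij}=H_j^{-1}\partial_jH_i$ are symmetric and satisfy the Darboux--Egorov system
\begin{equation}
\partial_l\gamma_{ij}=\gamma_{il}\gamma_{lj}\,,\qquad e(\gamma_{ij})=0\qquad(i,j,l\text{ distinct})\,,
\label{DE}
\end{equation}
where $e=\sum\partial_i$. The vector field $\sum\phi_ie_i/H_i$ is parallel if and only if
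\begin{equation}
\partial_j\phi_i=\gamma_{ij}\phi_j\quad(i\neq j)\,,\qquad e(\phi_i)=0\,.
\label{lin}
\end{equation}
In particular $\phi_i=H_i$ is a solution. Conversely, a symmetric solution of (\ref{DE}), together with a solution $H_i$ of (\ref{lin}) with no vanishing component, defines a Frobenius manifold. The diagonal entries $\gamma_{ii}=H_i^{-1}\partial_iH_i$ will also be used.

\begin{lemma}\label{base}
Let $B$ be a semisimple Frobenius manifold with prepotential $F_B$ and canonical coordinates indexed by $I$. Suppose that $H_a$ is an affine function of the flat coordinates for each $a\in A$, and put $\xi_a=\grad H_a$. Then $\langle\xi_a,\xi_b\rangle=\kappa_a^2\delta_{ab}$ for some constants $\kappa_a$. Moreover the functions
\[
\ell_a=\xi_a(F_B)-H_aR^a
\]
are affine, and $\xi_b(\ell_a)=\xi_a(\ell_b)$.
\end{lemma}

\begin{proof}
The field $\xi_a=\sum_i\gamma_{ia}e_i/H_i$ is parallel, so its length is constant and
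\begin{equation}
\partial_j\gamma_{ia}=\gamma_{ij}\gamma_{ja}\quad(j\neq i)\,,\qquad e(\gamma_{ia})=0\,.
\label{column}
\end{equation}
For $a\neq b$, apply this to both columns $a$ and $b$. It gives $\partial_j\gamma_{ab}=\gamma_{aj}\gamma_{jb}$ for every $j$, and summing over $j$ gives $\langle\xi_a,\xi_b\rangle=0$.

The Christoffel symbols of the diagonal metric give
\[
H_a\nabla dR^a=-2\,dH_a\,dR^a+\sum_j\gamma_{ja}H_j(dR^j)^2\,.
\]
Hence $\nabla d(H_aR^a)=\sum_j\gamma_{ja}H_j(dR^j)^2=c(\xi_a,\cdot,\cdot)$, and so $\ell_a$ is affine. Finally $\xi_b(\ell_a)=\xi_a\xi_bF_B-\kappa_a^2\delta_{ab}R^a-\gamma_{ab}$ is symmetric.
\end{proof}

Such a manifold $B$ will be called \emph{adapted} to $J$ if, in addition, $\kappa_a=0$ whenever $J_a$ has rank at least three.

Let $w$ range over the flat coordinate domain of $B$, and let $y_a\in J_a^0$ be small. Define $s_a$ and $v$ by
\begin{equation}
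2H_a(w)s_a+\kappa_a^2s_a^2=|y_a|^2\,,\qquad v=w+\sum_as_a\xi_a\,,
\label{sdef}
\end{equation}
taking the root $s_a$ which vanishes at $y_a=0$.

\begin{theorem}\label{main}
If $B$ is adapted to $J$, then
\begin{equation}
F(w,y)=F_B(v)-\sum_as_a\,\ell_a\Big(\frac{v+w}{2}\Big)+\sum_a\frac{C_a(y_a)}{6H_a(w)}
\label{prepot}
\end{equation}
is, near $y=0$, the prepotential of a Jordan manifold whose tangent algebras are isomorphic to $J$. Its metric is $\eta_B(dw,dw)+\sum|dy_a|^2$, and its unity is the unity of $B$.

Conversely, near any semisimple point every Jordan manifold is of this form, up to an affine change of coordinates which places that point on $y=0$.
\end{theorem}

The proof occupies the next section. In the first two examples $J=\C\oplus J_2$.

\begin{example}\label{rational}
Take $F_B=\frac12u_1^2\rho-\frac1{24\rho}$. Then $R^{1,2}=u_1\pm\frac1{2\rho}$ and $H_2=\rho$. Thus $\xi_2=e$ is null and $\ell_2=\frac12$. For \emph{any} simple algebra $J_2$ of dimension at least three, the Albert algebra included, one obtains
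\[
F=\tfrac12u_1^2\rho+\tfrac12u_1|y|^2+\frac{3|y|^4+4C_2(y)-6|y|^2-1}{24\rho}\,.
\]
This is quasi-homogeneous with respect to $u_1\partial_{u_1}-\rho\,\partial_\rho$. It is what Dubrovin's inversion symmetry \cite[Appendix B]{D} produces from a cubic prepotential on $\C\oplus J_2$ whose unity is null.
\end{example}

\begin{example}\label{tractrix}
For $0<\rho<1$ take
\[
F_B=\tfrac16u_1^3+\tfrac12u_1\rho^2+\tfrac16(1+2\rho^2)\sqrt{1-\rho^2}-\tfrac12\rho^2\arcsech\rho\,.
\]
Put $\lambda=\sqrt{1-\rho^2}/\rho$. Then $\partial_\rho^2=e+(\lambda-\lambda^{-1})\partial_\rho$, so $e_2=\rho^2(e+\lambda\partial_\rho)$ is an idempotent. It has
\[
H_2=\rho\,,\qquad R^2=u_1+\sqrt{1-\rho^2}-\arcsech\rho\,,
\]
and the level curves of $R^2$ are tractrices. Here $\kappa_2=1$ and $\ell_2=0$, so $J_2$ must have rank two. Formula (\ref{prepot}) amounts to the substitution
\[
\rho=\sqrt{u_2^2+\cdots+u_N^2}
\]
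in $F_B$. For each $N\geq4$ this gives a non-cubic, non-associative Jordan manifold with the Euclidean metric.
\end{example}

Neither example is a product, since $\gamma_{12}\neq0$. Up to rescalings they are the only non-cubic solutions with $J=\C\oplus J_2$. Indeed, the $H_i$ depend only on $R^1-R^2$, and $H_1^2+H_2^2=\langle e,e\rangle$. Condition (\ref{column}) says that $\gamma_{12}=\mu H_2$ for a constant $\mu$, and so
\[
H_1'=\mu\big(H_1^2-\langle e,e\rangle\big)\,.
\]
The case $\mu=0$ is cubic. For $\mu\ne0$ one finds Example~\ref{rational} if $\langle e,e\rangle=0$, and Example~\ref{tractrix} otherwise.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] If one tangent algebra of a Jordan manifold is simple, then $F$ is cubic.
\item[(b)] Jordan manifolds which are neither associative nor cubic exist in dimension $N$ if and only if $N\geq4$.
\item[(c)] If $F$ is real analytic and $\eta$ is positive definite, then every point is semisimple, and each summand of rank at least three splits off locally as a direct factor with cubic prepotential.
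\item[(d)] If there is a semisimple point and $\sum u^i\,\partial F/\partial u^i=3F$, then $F$ is cubic.
\end{enumerate}
\end{corollary}

\section{Canonical coordinates}

The key step is to determine the fourth derivative of $F$ at a semisimple point.

Call a symmetric trilinear form $\phi$ on $J$ \emph{admissible} if $x\circ y+\epsilon\phi(x,y)$ is a Jordan product modulo $\epsilon^2$, where $\langle\phi(x,y),z\rangle=\phi(x,y,z)$. This is a linear condition on $\phi$. On a Jordan manifold $Q=\nabla c$ is totally symmetric, and $Q(X,\cdot,\cdot,\cdot)$ is admissible for every $X$.

Let $\Gamma$ be a self-adjoint operator on $J$ with image in $\cZ$. The operator $K_X=[\Gamma,L_X]$ is skew. Put
\begin{equation}
Q_\Gamma(X,x,y,z)=c(K_Xx,y,z)+c(x,K_Xy,z)+c(x,y,K_Xz)-c(\Gamma X\circ x,y,z)\,.
\label{QG}
\end{equation}
For each $X$ this form is admissible, since it comes from an infinitesimal rotation and a rescaling of the product on each summand. It is also totally symmetric. Indeed, on expanding it one finds the three terms $\langle\Gamma(X\circ x),y\circ z\rangle$ given by the pairings of the four arguments, minus the four terms $\langle\Gamma X,x\circ(y\circ z)\rangle$ given by singling out one argument. For an idempotent $p$ this expansion yields
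\begin{equation}
Q_\Gamma(p,p,p,X)=-\langle\Gamma p,X\rangle\,.
\label{Qppp}
\end{equation}

\begin{lemma}\label{fourth}
Let $J$ be semisimple, and let $Q$ be a symmetric four-linear form such that $Q(X,\cdot,\cdot,\cdot)$ is admissible for all $X$. Then $Q=Q_\Gamma$ for a unique $\Gamma$.
\end{lemma}

\begin{proof}
The algebra $J$ is the complexification of a Euclidean Jordan algebra, and all idempotents will be taken in that real form. Write $V_0,V_{1/2},V_1$ for the mutually orthogonal eigenspaces of $L_p$. The following facts \cite[Chapter IV]{FK} will be used.
\begin{itemize}
\item The primitive idempotents span $J$, and those in one summand form a connected manifold.
\item If $p$ is primitive, then $V_1=\C p$ and $V_0$ is spanned by primitive idempotents.
\item If $p,q$ are orthogonal primitive idempotents in the same summand, then $x^2=p+q$ for some $x\in V_{1/2}$.
\end{itemize}

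\emph{Step 1: two identities.} Let $\phi$ be admissible. Idempotents lift modulo nilpotent ideals, so $p$ extends to an idempotent $p+\epsilon p'$ of the deformed product. This means that $(1-2L_p)p'=\phi(p,p)$, and hence
\begin{equation}
\phi(p,p,x)=0\qquad(x\in V_{1/2})\,.
\label{P1}
\end{equation}
Multiplication by the lifted idempotent is $L_p+\epsilon(L_{p'}+\phi(p,\cdot))$. It is annihilated by the polynomial $\lambda(2\lambda-1)(\lambda-1)$, whose roots are simple. Therefore the diagonal blocks of $L_{p'}+\phi(p,\cdot)$ vanish: $\phi(p,x,y)=-\langle p',x\circ y\rangle$ when $x,y$ lie in the same $V_\lambda$. In that case $x\circ y\in V_0+V_1$, where $(1-2L_p)^2=1$. Thus
\begin{equation}
\phi(p,x,y)=\phi\big(p,p,(2L_p-1)(x\circ y)\big)\qquad(x,y\text{ in the same }V_\lambda)\,.
\label{P2}
\end{equation}

\emph{Step 2: construction of $\Gamma$.} Let $p\in J_i$ and $q\in J_j$ be orthogonal primitive idempotents. By (\ref{P2}), $Q(p,p,q,q)=-Q(p,p,p,q)$. Hence $Q(p,p,p,q)$ is symmetric in $p$ and $q$. If $i=j$, choose $x\in V_{1/2}$ with $x^2=p+q$. Then (\ref{P1}) and (\ref{P2}) give
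\[
0=Q(p,p,x,x)=Q(p,p,p,p)-Q(p,p,p,q)\,.
\]
The velocity of a curve of idempotents lies in $V_{1/2}$. By (\ref{P1}) and connectedness, $Q(p,p,p,p)$ therefore depends only on $i$. Likewise, for $i\neq j$, the number $Q(p,p,p,q)$ is independent of $p$, and by symmetry it is independent of $q$.

So there is a symmetric matrix $\nu_{ij}$ with $Q(p,p,p,q)=\nu_{ij}$ whenever $q=p$ or $q\circ p=0$. Let $\tr_j$ be the multiple of $\chi_j$ which equals $1$ on the primitive idempotents of $J_j$. Both $Q(p,p,p,\cdot)$ and the traces vanish on $V_{1/2}$, so
\[
Q(p,p,p,X)=\sum_j\nu_{ij}\tr_jX\,.
\]
Define $\Gamma$ by $\langle\Gamma X,Y\rangle=-\sum\nu_{ij}\tr_iX\tr_jY$. It is self-adjoint, and by (\ref{forms}) its image lies in $\cZ$. By (\ref{Qppp}) it is the only choice for which $P=Q-Q_\Gamma$ satisfies $P(p,p,p,\cdot)=0$ for all primitive $p$.

\emph{Step 3: $P=0$.} Each $P(X,\cdot,\cdot,\cdot)$ is admissible. The bilinear form $P(p,p,\cdot,\cdot)$ has $p$ in its kernel, and by (\ref{P1}) it has $V_{1/2}$ in its kernel. By (\ref{P2}), applied to $\phi=P(p,\cdot,\cdot,\cdot)$, it vanishes on $V_0\times V_0$. Hence $P(p,p,\cdot,\cdot)=0$.

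Now (\ref{P2}) gives $P(p,x,y,X)=0$ for all $X$, whenever $x,y$ lie in the same $V_\lambda$. Given three eigenvectors of $L_p$, either one is a multiple of $p$ or two lie in the same $V_\lambda$. So $P(p,\cdot,\cdot,\cdot)=0$. The primitive idempotents span $J$, and so $P=0$.
\end{proof}

It will now be shown that, near a semisimple point, a Jordan manifold is a product $B\times\prod_a\Sigma_a$ on which
\begin{equation}
\begin{split}
\eta&=\sum_iH_i^2(dR^i)^2+\sum_aH_a^2\,g_a\,,\\
c&=\sum_iH_i^2(dR^i)^3+\sum_aH_a^2\big(3\,dR^a\,g_a+C_a\big)\,.
\end{split}
\label{warped}
\end{equation}
Here $B$ is adapted to $J$, and $g_a$ is a metric of constant curvature $\kappa_a^2$ on a manifold $\Sigma_a$ of dimension $\dim J^0_a$. If $\kappa_a=0$, then $\Sigma_a$ is an open set in $J_a^0$ with the constant forms $g_a=|dx_a|^2$ and $C_a(dx_a)$. If $\kappa_a\neq0$, then $C_a=0$. At each point, (\ref{warped}) consists of the forms $\sum H_i^2\chi_i(X^2)$ and $\sum H_i^2\chi_i(X^3)$ of the algebra $J$.

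\begin{proof}[Proof of Theorem \ref{main}]
\emph{Reduction to (\ref{warped}).} Semisimplicity is an open condition. As $2L_{e_i}-1$ is invertible, the implicit function theorem extends each $e_i$ to a holomorphic field of idempotents. The Peirce spaces have constant dimension, so these fields stay central. They still span the centre, whose dimension cannot increase at nearby points. By Lemma~\ref{fourth}, $\nabla c=Q_\Gamma$, and $\Gamma$ is holomorphic because $\Gamma\mapsto Q_\Gamma$ is injective.

Define a connection by
\begin{equation}
D_XY=\nabla_XY+\Gamma(X\circ Y)-X\circ\Gamma Y-Y\circ\Gamma X=\nabla_XY+K_XY-\Gamma X\circ Y\,.
\label{conn}
\end{equation}
The first expression shows that $D$ is torsion-free. The second, together with (\ref{QG}) and the fact that $\Gamma X$ is central, gives
\begin{equation}
(D_X\eta)(x,y)=2\langle\Gamma X\circ x,y\rangle\,,\qquad(D_Xc)(x,y,z)=2c(\Gamma X\circ x,y,z)\,.
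\label{Deta}
\end{equation}
It follows that the multiplication is $D$-parallel. So, therefore, are the fields $e_i$, the forms $\chi_i$, the distributions $J_a^0$ and the metric $\tau(X,Y)=\sum\chi_i(X\circ Y)$.

Thus $D$ is the Levi-Civita connection of $\tau$. The local de Rham decomposition gives $M=B\times\prod\Sigma_a$, with
\[
\chi_i=dR^i\,,\qquad\tau=\sum(dR^i)^2+\sum g_a\,,
\]
and with $C_a$ a parallel cubic form on $(\Sigma_a,g_a)$. By (\ref{Deta}),
\begin{equation}
d(H_i^2)=2\langle\Gamma e_i,\cdot\rangle\,.
\label{dH}
\end{equation}
This vanishes on each $J_a^0$, so the $H_i$ are functions on $B$. By (\ref{forms}), $\eta$ and $c$ have the shape (\ref{warped}).

It remains to use the flatness of $\eta$. The leaves $B$ of a warped product are totally geodesic, so here they are affine subspaces. Their tangent spaces are the associative subalgebras $\cZ$, so they are Frobenius manifolds. For $X,Y$ tangent to $B$ and $U,V,W$ tangent to $\Sigma_a$, the curvature of a multiply warped product is \cite{DU}
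\begin{align*}
\mathrm{Riem}(V,X)Y&=-H_a^{-1}(\nabla dH_a)(X,Y)\,V\,,\\
\mathrm{Riem}(U,V)W&=\mathrm{Riem}^{g_a}(U,V)W-\langle\grad H_a,\grad H_a\rangle\big(g_a(V,W)U-g_a(U,W)V\big)\,.
\end{align*}
Hence $H_a$ is affine on $B$, and $g_a$ has constant curvature $\kappa_a^2$.

If $\kappa_a=0$, the parallel form $C_a$ is constant in flat coordinates on $\Sigma_a$. If $\kappa_a\neq0$, the curvature operators of $g_a$ span the whole orthogonal Lie algebra, and they annihilate $C_a$. In dimension at least two there is no non-zero invariant cubic form. So $C_a=0$, and $J_a$ has rank two. This proves (\ref{warped}).

\emph{The prepotential.} The data $J$ and $B$ determine (\ref{warped}) locally. Both halves of the theorem will therefore follow once (\ref{prepot}) is shown to produce (\ref{warped}). The coordinates used are a version of the classical warped product decompositions of flat space \cite{N}.

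Put $\rho_a=H_a(v)=H_a(w)+\kappa_a^2s_a$. By Lemma~\ref{base},
\[
\eta_B(dw,dw)+\sum|dy_a|^2=\eta_B(dv,dv)+\sum\eta_a\,,\qquad
\eta_a=|dy_a|^2-2\,d\rho_a\,ds_a+\kappa_a^2\,ds_a^2\,.
\]
Substitute $y_a=\rho_ax_a$ and $s_a=\rho_a\sigma_a$. Then (\ref{sdef}) becomes $2\sigma_a-\kappa_a^2\sigma_a^2=|x_a|^2$, and
\[
\eta_a=\rho_a^2\,g_a\,,\qquad g_a=|dx_a|^2+\kappa_a^2\,d\sigma_a^2\,.
\]
This $g_a$ is flat for $\kappa_a=0$, and otherwise is the metric of a sphere of radius $1/\kappa_a$. So the metric has the required form in the coordinates $(v,x)$. Since $e(H_a)=0$, translation of $w$ along $e$ fixes every $x_a$, and so it is the flow of $\sum\partial_i$.

Now restrict to a straight line in $(w,y)$ with velocity $X$, and let a dot denote $d/d\theta$, where $\theta$ is the parameter. Differentiating (\ref{sdef}) twice and three times gives
\begin{equation}
\rho_a\ddot s_a=\eta_a(X,X)\,,\qquad\rho_a\dddot s_a+3\dot\rho_a\ddot s_a=0\,.
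\label{sdots}
\end{equation}
Write $T_a=3\ddot s_a\,d/d\theta+\dddot s_a$. The third derivative of $F_B(v)$ is
\[
c_B(\dot v,\dot v,\dot v)+\sum_aT_a\big[(\xi_aF_B)(v)\big]\,.
\]
The first sum in (\ref{prepot}) equals $\sum s_a\ell_a(w)+\frac12\sum\xi_b(\ell_a)s_as_b$. As $\xi_b(\ell_a)$ is symmetric, its third derivative is $\sum T_a[\ell_a(v)]$. By (\ref{sdots}), the difference of the two is
\[
c_B(\dot v,\dot v,\dot v)+\sum_aT_a[\rho_aR^a]=c_B(\dot v,\dot v,\dot v)+3\sum_a\dot R^a\,\eta_a(X,X)\,.
\]
In the last sum of (\ref{prepot}) only indices with $\kappa_a=0$ contribute. For these, with undisplayed arguments taken at $\theta=0$,
\[
\rho_a(\theta)=\rho_a+\theta\dot\rho_a\,,\qquad y_a(\theta)=\rho_a(\theta)x_a+\theta\rho_a\dot x_a\,.
\]
So $C_a(y_a(\theta))/6\rho_a(\theta)$ is a quadratic polynomial in $\theta$ plus $\theta^3\rho_a^3C_a(\dot x_a)/6\rho_a(\theta)$. Its third derivative at $\theta=0$ is $\rho_a^2C_a(\dot x_a)$. Adding these contributions gives the cubic form in (\ref{warped}).
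\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Here $B$ is one-dimensional and $H_1$ is constant, so (\ref{prepot}) is cubic.

(b) Existence is Example~\ref{tractrix}. Conversely, let $J$ be a non-associative tangent algebra of dimension at most three. Jordan algebras are power-associative, so $J$ is not generated by $e$ and one other element. Hence $\dim J=3$, and $x^2\in\mathrm{span}(e,x)$ for all $x$. Completing the square gives $J=\C e\oplus W$, with $x\circ y=q(x,y)e$ on $W$ and $q\neq0$.

Choose $x\in W$ with $x^2=e$. If $z\in\ker q$, then $\langle z,e\rangle=\langle z\circ x,x\rangle=0$ and $\langle z,W\rangle=\langle z\circ W,e\rangle=0$. So $z=0$. Thus $q$ is non-degenerate, $J$ is simple, and (a) applies.

(c) The real tangent algebras are Euclidean, hence semisimple, and the $H_i$ are real. A real null vector $\xi_a$ is zero. Then $\gamma_{ia}=0$ for all $i$, so $H_a$ is constant and no $H_i$ depends on $R^a$. Thus (\ref{warped}) is a direct product.

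(d) Let $E$ be the position vector field. Homogeneity gives $Q_\Gamma(E,\cdot,\cdot,\cdot)=0$. By (\ref{Qppp}), $\Gamma E=0$. By (\ref{QG}), $K_E$ is then a derivation, so it kills the central idempotents $e_j$. Consequently
\[
0=\langle K_Ee_j,e_i\rangle=\big(\chi_j(E)-\chi_i(E)\big)\langle\Gamma e_j,e_i\rangle\,.
\]
Also (\ref{conn}) gives $D_{e_j}E=e_j$, so $\partial_j\chi_i(E)=\delta_{ij}$. The first factor is therefore not identically zero for $i\neq j$, and $\Gamma$ is diagonal on $\cZ$. Since $e(H_i)=0$, (\ref{dH}) gives $\Gamma e=0$. Hence $\Gamma=0$ and $\nabla c=0$.
\end{proof}

\section{Ribaucour transformations}

To complete the classification one must find the Frobenius manifolds on which the $H_a$ are affine. The tool is the vectorial Ribaucour transformation of the Darboux--Egorov system, for which see Liu and Ma\~nas \cite{LM}. It is used here in the following form.

Let $\beta_{ij}$ $(i\ne j)$ be a symmetric solution of (\ref{DE}). Let $h$ solve (\ref{lin}) with $\beta$ in place of $\gamma$; components of $h$ may vanish. \emph{Transformation data of size $d$} consist of a constant diagonal $d\times d$ matrix $\Lambda$, an $|I|\times d$ matrix $\phi$ with rows $\phi_i$, an invertible symmetric $d\times d$ matrix $\Omega$ and a column $\omega$, such that
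\begin{equation}
\begin{aligned}
\partial_j\phi_i&=\beta_{ij}\phi_j\quad(i\neq j)\,,&\partial_j\Omega&=\phi_j^T\phi_j\,,&\partial_j\omega&=\phi_j^Th_j\,,\\
e(\phi)&=\phi\Lambda\,,&e(\Omega)&=\Lambda\Omega+\Omega\Lambda\,,&e(\omega)&=\Lambda\omega\,.
\end{aligned}
\label{data}
\end{equation}
Put
\begin{equation}
\begin{gathered}
\hat\beta_{ij}=\beta_{ij}-\phi_i\Omega^{-1}\phi_j^T\,,\qquad\hat h=h-\phi\,\Omega^{-1}\omega\,,\\
\hat\phi=\phi\,\Omega^{-1}\,,\qquad\hat\Omega=-\Omega^{-1}\,,\qquad\hat\omega=\Omega^{-1}\omega\,,\qquad\hat\Lambda=-\Lambda\,.
\end{gathered}
\label{transf}
\end{equation}
The hatted quantities again satisfy (\ref{DE}), (\ref{lin}) and (\ref{data}). This follows by differentiation, using
\[
\partial_j\Omega^{-1}=-\hat\phi_j^T\hat\phi_j\,,\qquad e(\Omega^{-1})=-\Lambda\Omega^{-1}-\Omega^{-1}\Lambda\,.
\]
A second application of (\ref{transf}) returns $(\beta,h)$.

\begin{theorem}\label{rib}
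Let $\kappa_a$ be constants, and suppose that for each $a\in A$
\begin{equation}
\beta_{ia}=0\quad(i\neq a)\,,\qquad\phi_a\Lambda=\kappa_a\phi_a\,,\qquad\kappa_ah_a=0\,.
\label{seed}
\end{equation}
Then $H=h-\phi\,\Omega^{-1}\omega$ defines, where its components are non-zero, a Frobenius manifold on which each $H_a$ is affine and $\langle\xi_a,\xi_a\rangle=\kappa_a^2$.

Conversely, every semisimple Frobenius manifold on which the $H_a$ are affine arises in this way, with $d\leq|A|$, near each point outside an analytic hypersurface.
\end{theorem}

\begin{proof}
Assume (\ref{seed}). Then $h_a$ is constant and $\partial_j\phi_a=\delta_{ja}\kappa_a\phi_a$. From $H_a=h_a-\phi_a\hat\omega$ one finds
\[
\partial_aH_a=\kappa_a(H_a-h_a)-\phi_a\hat\phi_a^TH_a=(\kappa_a-\hat\phi_a\phi_a^T)H_a\,.
\]
For $i\neq a$ one has $\gamma_{ia}=\hat\beta_{ia}$. So for every $i$,
\[
\gamma_{ia}=\kappa_a\delta_{ia}-\hat\phi_i\phi_a^T\,.
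\]
This gives $e(\gamma_{ia})=0$. For $j\neq i$ it gives
\[
\partial_j\gamma_{ia}=-\gamma_{ij}\hat\phi_j\phi_a^T+\delta_{ja}\kappa_a\gamma_{ia}=\gamma_{ij}\gamma_{ja}\,.
\]
Thus (\ref{column}) holds, and $H_a$ is affine. Since $\hat\phi^T\hat\phi=\Lambda\Omega^{-1}+\Omega^{-1}\Lambda$,
\[
\sum_i\gamma_{ia}^2=\kappa_a^2-2\kappa_a\hat\phi_a\phi_a^T+\phi_a\hat\phi^T\hat\phi\,\phi_a^T=\kappa_a^2\,.
\]

Conversely, suppose that (\ref{column}) holds, and choose square roots $\kappa_a$. Put $\varepsilon_a=\exp(-\kappa_aR^a)$ and
\[
\psi_{ia}=(\gamma_{ia}-\kappa_a\delta_{ia})\varepsilon_a\,,\qquad W_{ab}=\varepsilon_a\psi_{ab}=W_{ba}\,,\qquad z_a=\varepsilon_aH_a\,.
\]
Then $(\psi,W,z)$ satisfy (\ref{data}) for the pair $(\gamma,H)$, with $\Lambda=-\mathrm{diag}(\kappa_a)$. All the equations are immediate from (\ref{column}) except $\partial_aW_{aa}=\psi_{aa}^2$. That one follows from the others, because $\sum_i\gamma_{ia}^2=\kappa_a^2$ gives
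\[
\sum_i\psi_{ia}^2=-2\kappa_aW_{aa}=e(W_{aa})\,.
\]

The matrix $W$ may be singular. Choose $A'\subset A$ so that the columns of $\psi$ indexed by $A'$ form a basis, over $\C$, for the span of all its columns. Let $(\phi,\Omega,\omega)$ be the restriction of $(\psi,W,z)$ to $A'$, and restrict $\Lambda$ likewise.

Then $\det\Omega\not\equiv0$. For suppose that $n$ is a holomorphic section of $\ker\Omega$, on an open set where the rank is constant. Differentiating $\Omega n=0$ gives
\[
\phi_j^T\phi_jn+\Omega\,\partial_jn=0\,.
\]
Multiplication by $n^T$ shows that $\phi_jn=0$, and hence that $\Omega\,\partial_jn=0$. So $\ker\Omega$ is a constant subspace. Its elements are linear relations among the columns of $\phi$, so it is zero.

Write column $a$ of $\psi$ as $\phi\,b_a^T$, with $b_a$ a constant row. Applying $e$ shows that $b_a\hat\Lambda=\kappa_ab_a$. The symmetry of $W$ gives $\varepsilon_a\phi_a=b_a\Omega$. Now apply (\ref{transf}) to $(\gamma,H)$, where $\det\Omega\neq0$. One obtains $\hat\phi_a=\varepsilon_a^{-1}b_a$, so that $\hat\phi_a\hat\Lambda=\kappa_a\hat\phi_a$, and
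\[
\hat\beta_{ia}=\gamma_{ia}-\varepsilon_a^{-1}\psi_{ia}=0\qquad(i\neq a)\,.
\]
Hence $\hat h_a$ is constant. So is $\varepsilon_a\hat h_a=z_a-b_a\omega$, since its derivatives are $(\psi_{ja}-\phi_jb_a^T)H_j=0$. Therefore $\kappa_a\hat h_a=0$. The hatted data satisfy (\ref{seed}), and transforming them returns $H$.
\end{proof}

Under (\ref{seed}) the only non-zero $\beta_{ij}$ are those with $i,j\notin A$, and they form an arbitrary solution of (\ref{DE}) in $k$ variables. The remaining data come from its linear problem and from quadratures, and involve finitely many constants. So the non-associative summands contribute no functional freedom. When $k\leq1$ one has $\beta=0$, and the $H_i$ are rational in the $R^j$ and in exponentials of them.

\section{Conservation laws and Hamiltonian structures}

Take any semisimple point as the origin of the flat coordinates. Identify $u$ with an element of $J=T_0M$, and normalise $F$ so that $F=O(|u|^3)$. The system (\ref{kdv}), with $c=c(u)$, reads
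\begin{equation}
u_t=u\circ u_x\,,
\label{gkdv}
\end{equation}
where the product is the one at the point $u$. The Hessian operator of $u^j\,\partial F/\partial u^j-2F$ is $L_u$. So (\ref{gkdv}) is Hamiltonian, with this density, for the operator $\eta^{ij}d/dx$.

Two densities $h,h'$ are in involution when the form $\langle\grad h,d\grad h'\rangle$ is closed. This holds exactly when $[\Hess h,\Hess h']=0$.

\begin{theorem}\label{hier}
For each $\zeta\in\cZ$ there is a unique sequence of holomorphic germs $h^{(l)}_\zeta=O(|u|^l)$ at the origin with $h_\zeta^{(1)}=\langle\zeta,u\rangle$ and
\begin{equation}
\big(\Hess h_\zeta^{(l+1)}\big)\,u=u\circ\grad h_\zeta^{(l)}\,.
\label{rec}
\end{equation}
All these densities are in involution with one another, and $\partial h_\zeta^{(l+1)}/\partial u^1=h_\zeta^{(l)}$. The density $h_e^{(2)}$ generates translation in $x$, and $h^{(3)}_e$ generates (\ref{gkdv}).
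\end{theorem}

For cubic $F$ and $\zeta=e$, relation (\ref{rec}) is the recursion of \cite{St1}. The leading term of $h_\zeta^{(l)}$ is $\langle\zeta,u^l\rangle/l!$, with powers taken in $J$, so the hierarchy is infinite. The proof uses restriction to a Cartan subspace, in the manner of Chevalley's theorem.

\begin{proof}
Uniqueness is clear, as the left side of (\ref{rec}) is the radial derivative of $\grad h^{(l+1)}_\zeta$. By (\ref{prepot}), $F$ is invariant under the linear action of $G=\prod\Aut(J_a)$ on $J$.

Choose a Jordan frame $p_1,\ldots,p_r$ of $J$, that is, a complete set of orthogonal primitive idempotents. Let $\fc$ be its span, and let
\[
J=\fc\oplus\bigoplus_{i<j}J_{ij}
\]
be the Peirce decomposition. Call $u=\sum\lambda_ip_i$ \emph{regular} if the $\lambda_i$ are distinct.

In the coordinates $(v,x)$ the subspace $\fc$ is given by $x_a\in\fc\cap J_a^0$. By (\ref{warped}), its tangent space at each point near the origin is an associative semisimple subalgebra. (If $\kappa_a\neq0$, the contribution of $J_a$ is spanned by $e_a$ and a single non-null vector.) So $F|_\fc$ defines a semisimple Frobenius manifold.

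On a Frobenius manifold the equations
\[
\Hess\theta^{(l+1)}=L_{\grad\theta^{(l)}}\,,\qquad\theta^{(1)}=\langle\zeta,u\rangle\,,
\]
are compatible \cite[Lectures 3 and 6]{D}. They have a unique solution on $\fc$ with $\theta^{(l)}=O(|u|^l)$. Any permutation of the $p_i$ within the summands is induced by an element of $G$, and it fixes $\zeta$. By uniqueness it fixes each $\theta^{(l)}$. A symmetric holomorphic germ is a holomorphic function of the power sums, and these extend to the traces of powers on each summand. So $\theta^{(l)}$ extends to a $G$-invariant germ $h_\zeta^{(l)}=O(|u|^l)$ on $J$.

For $x\in J_{ij}$ let $\delta_x$ be the derivation $[L_x,L_{p_i}]$ of $J$. Then
\begin{equation}
\delta_x\Big(\sum_l\mu_lp_l\Big)=\tfrac14(\mu_i-\mu_j)\,x\,.
\label{delta}
\end{equation}
Thus at a regular point $u$ the tangent space of the orbit is $\bigoplus J_{ij}$. In particular the orbits through $\fc$ fill a neighbourhood of $u$.

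Let $h$ be invariant. Then $\grad h(u)$ is orthogonal to the orbit, so it equals some $\sum\mu_lp_l\in\fc$. Hence $\Hess h$ preserves $\fc$ and restricts there to the Hessian of $h|_\fc$. Invariance also gives $(\Hess h)\,\delta_xu=\delta_x\grad h$. By (\ref{delta}),
\begin{equation}
\Hess h\,\big|_{J_{ij}}=\frac{\mu_i-\mu_j}{\lambda_i-\lambda_j}\cdot\mathrm{id}\,.
\label{scalar}
\end{equation}

At a regular point, therefore, the Hessians of the $h_\zeta^{(l)}$ are multiplication operators of an associative algebra on $\fc$, and scalars on each $J_{ij}$. So they commute. Relation (\ref{rec}) and the formula for $\partial h_\zeta^{(l+1)}/\partial u^1$ hold on $\fc$ by the definition of $\theta^{(l)}$. By invariance all these identities hold on an open set, and by analyticity they hold near the origin.

Finally, uniqueness gives $h^{(2)}_e=\frac12\langle u,u\rangle$ and $h_e^{(3)}=u^j\,\partial F/\partial u^j-2F$.
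\end{proof}

\section{Riemann invariants}

In \cite{St1} the cubic systems were shown to be diagonalizable for the algebras $D_N$, and not for symmetric $3\times3$ matrices. The general criterion is as follows.

\begin{theorem}\label{riem}
Near a generic point close to the origin, (\ref{gkdv}) can be written in Riemann invariants if and only if every simple summand of $J$ has rank at most two.
\end{theorem}

\begin{proof}
The operator $L_u$ is the Hessian of an invariant function, so (\ref{scalar}) applies to it.

Suppose that all ranks are at most two. Then each $J_a$ contains a single $J_{ij}$, which is tangent to the orbit of $\Aut(J_a)$. Near a regular point, $J$ is the product of an open set in $\fc$ with these orbits. The operator $L_u$ preserves the factors and is scalar on each orbit. On $\fc$ it is diagonal in the canonical coordinates of $F|_\fc$. These coordinates, together with any coordinates on the orbits, are Riemann invariants.

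Now suppose that $p_1,p_2,p_3$ lie in one summand. Up to terms of order $|u|^2$, the eigenvalues of $L_u$ are the $\lambda_i$ and the $(\lambda_i+\lambda_j)/2$. So at a generic point of $\fc$ the spaces $J_{12}$ and $J_{23}$ are full eigenspaces. If Riemann invariants existed, the sum of these two eigendistributions would be integrable. This sum is $G$-invariant and tangent to the orbit. Integrability would therefore force
\[
\{\delta\in\mathrm{Lie}\,G:\ \delta u\in J_{12}\oplus J_{23}\}
\]
to be a Lie subalgebra.

Take $x\in J_{12}$ and $y\in J_{23}$ whose product $xy\in J_{13}$, computed in $J$, is non-zero. By (\ref{delta}), the derivations $\delta=[L_x,L_{p_2}]$ and $\delta'=[L_y,L_{p_2}]$ of $J$ belong to the set above. Since $\delta y=\delta'x=\frac12xy$,
\[
[\delta,\delta']\,u=\tfrac18(\lambda_1-\lambda_3)\,xy\notin J_{12}\oplus J_{23}\,.
\]
This is a contradiction.
\end{proof}

\section{Conclusions}

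The Jordan condition on a prepotential is rigid within each simple summand, but different summands can be coupled through the centre. Theorems~\ref{main} and~\ref{rib} describe all such couplings. The rank of a summand matters twice. Only summands of rank two can have a curved fibre, and only those of rank at least three obstruct the existence of Riemann invariants.

Some questions are not settled here. No classification is given in the non-semisimple case, and the appendix shows that it would have to look quite different. For the non-cubic systems only the first Hamiltonian structure has been considered. Whether they have dispersive deformations extending Svinolupov's equations remains open.

\section*{Appendix: A non-semisimple family}

Let $\varphi(a_1,a_2)$ be an arbitrary function, and put
\[
F=\tfrac12u_1^2\rho+u_1\big(a_1b_1+a_2b_2+\tfrac12z^2\big)+z\,\varphi(a_1,a_2)\,.
\]
Apart from those involving $e$, the non-zero products are
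\[
\partial_{a_i}\circ\partial_{a_j}=\varphi_{ij}\partial_z+z\sum_l\varphi_{ijl}\partial_{b_l}\,,\qquad
\partial_{a_i}\circ\partial_z=\sum_j\varphi_{ij}\partial_{b_j}\,,\qquad
\partial_{a_i}\circ\partial_{b_i}=\partial_z\circ\partial_z=\partial_\rho\,.
\]
Let $\mathfrak n$ be the span of the coordinate fields other than $e$. Any product of four elements of $\mathfrak n$ is a multiple of $\partial_\rho$, so it is determined by its inner product with $e$. Since
\[
\langle(x^2\circ y)\circ x,e\rangle=\langle x^2,y\circ x\rangle=\langle x^2\circ(y\circ x),e\rangle\,,
\]
$\mathfrak n$ is a Jordan algebra. So is the tangent algebra, which is obtained from it by adjoining a unity. Moreover
\[
\big\langle(\partial_{a_1}\circ\partial_{a_1})\circ\partial_{a_2}-\partial_{a_1}\circ(\partial_{a_1}\circ\partial_{a_2}),\,\partial_{a_2}\big\rangle=\varphi_{11}\varphi_{22}-\varphi_{12}^2\,,
\]
so the algebra is not associative wherever this determinant is non-zero.

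For $\varphi=a_1^3/a_2$ the determinant is $3a_1^4/a_2^4$, and $F$ is homogeneous of degree three. Non-cubic, non-associative Jordan manifolds therefore exist even under the homogeneity condition of \cite{St1}. By Corollary~\ref{cor}(d), such examples have no semisimple points.

\end{document}
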